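\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,enumerate}
\usepackage[hidelinks]{hyperref}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\mc}[1]{\mathcal{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spec}{spec}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\title{Precise Delocalisation and Gumbel Laws from a Few Gaussian Rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Osman's theorems on the largest eigenvector entries of Wigner matrices, after correcting two points in their statements. The proof makes a few randomly chosen rows of the matrix Gaussian and then rotates them. It treats real and complex matrices together, and it removes both the logarithmic loss in the delocalisation bound and the four-moment condition in the Gumbel law for real eigenbases.
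\end{abstract}

\section{Introduction}
The eigenvectors of the GOE ($\beta=1$) and the GUE ($\beta=2$) form a Haar distributed matrix, whose entries behave like independent Gaussians even far in the tails. Let $Z$ be a standard real or complex Gaussian and put $q(x):=\P(|Z|^2>x)$. The centring
\begin{align}
\ell(D):=\begin{cases}2(D+1)\log N-\log\bigl((D+1)\pi\log N\bigr)&\beta=1,\\(D+1)\log N&\beta=2\end{cases}\label{eq:l}
\end{align}
is chosen so that, for bounded $y$,
\begin{align}
q(\ell(D)+y)=(1+o(1))N^{-D-1}e^{-\beta y/2}.\label{eq:q}
\end{align}
One therefore expects Gumbel fluctuations around $\ell(0)$ for the largest of $N$ rescaled squared entries, and around $\ell(1)$ for the largest of $N^2$. For Haar matrices the latter is a theorem of Jiang \cite{Jia}. We consider the same questions for the following class.

\begin{definition}
A real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$) $N\times N$ matrix $W$ is a \textbf{Wigner matrix} if its upper-triangular entries are independent and centred, $\E|\sqrt NW_{ab}|^p\le C_p$ for all $p$, $\E W_{aa}^2\geq1/N$, and $\E|W_{ab}|^2=1/N$ for $a\neq b$. If $\beta=2$ we also require $\E W_{ab}^2=0$ for $a\ne b$.
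\end{definition}

Delocalisation for Wigner matrices goes back to Erd\H{o}s--Schlein--Yau \cite{ESY}, and the optimal order was reached by Benigni--Lopatto \cite{BL22}. Bourgade--Yau \cite{BY} proved that individual entries are asymptotically Gaussian. Bao--Bucht--Schnelli \cite{BBS} obtained the Gumbel law at the edge. Osman \cite{Osm} proved the precise delocalisation estimate, the Gumbel law at fixed energy and the Gumbel law for the whole eigenbasis, the last under four-moment matching if $\beta=1$. That proof analyses Gaussian-divisible matrices by partial diagonalisation, supersymmetric integrals and steepest descent. Benigni--Lopatto \cite{BL26} obtain the Gumbel law at a fixed index, for subexponential entries, from the Dyson vector flow.

Here we replace the analysis of Gaussian-divisible eigenvectors by an exact symmetry. No eigenvector dynamics or asymptotics of integrals are needed, and no result of \cite{Osm} is used.

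\subsection{Main Results}
Let $\lambda_1\le\dots\le\lambda_N$ be the eigenvalues of a Wigner matrix $W$, and let $\bu_i=(u_i(j))_j$ be an orthonormal eigenbasis, chosen as a measurable function of $W$. Write $\mc N(I)$ for the number of eigenvalues in $I$ and $\rho_{sc}(I)$ for its semicircle measure. Set
\[
\mc P(I,x):=\P\bigl(N\|\bu_i\|_\infty^2>x\text{ for some }i\text{ with }\lambda_i\in I\bigr).
\]

\begin{theorem}[Precise delocalisation]\label{thm1}
\begin{enumerate}[i)]
\item For $D>0$ we have $\P(N\|\bu_i\|_\infty^2>\ell(D))=(1+o(1))N^{-D}$, uniformly in $i$.
\item Fix $D>1$, $E\in[-2,2]$ and $\theta>0$. Let $I$ be an interval centred at $E$, with $|I|\geq N^{-D}$ if $|E|<2$ and $|I|\geq\theta N^{-2/3}$ if $|E|=2$. There is a constant $C$, independent of $I$, such that for large $N$
\[
C^{-1}N^{1-D}\rho_{sc}(I)\le\mc P(I,\ell(D))\le CN^{1-D}\rho_{sc}(I).
\]
\end{enumerate}
\end{theorem}

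\begin{theorem}[Gumbel law for one eigenvector]\label{thm2}
Let $n$ be either a deterministic index or the index of an eigenvalue closest to a given $E\in[-2,2]$. Then $\P(N\|\bu_n\|_\infty^2-\ell(0)\le y)\to\exp(-e^{-\beta y/2})$.
\end{theorem}

\begin{theorem}[Gumbel law for the eigenbasis]\label{thm3}
For every real or complex Wigner matrix, $\P(\max_iN\|\bu_i\|_\infty^2-\ell(1)\le y)\to\exp(-e^{-\beta y/2})$.
\end{theorem}

Compared with \cite[Theorems 1.1--1.3]{Osm}, part i) has no logarithmic loss, the real lower bound in ii) is not restricted to short intervals, and Theorem \ref{thm3} needs no moment matching. The condition $\E W_{ab}^2=0$ makes the symmetry class explicit. The statements also differ in two places where the originals cannot hold.

First, the real centring in \cite{Osm} is smaller than \eqref{eq:l} by $\log4$. By \eqref{eq:q} it leads to the limit $\exp(-2e^{-y/2})$.

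Second, \cite{Osm} allows $|I|>N^{-D}$ at the edge as well. Take $E=2$ and $|I|=\theta N^{-2/3}$ with $\theta$ small. By \eqref{eq:main} below and the Tracy--Widom law, $\mc P(I,\ell(D))\geq c\theta N^{-D}$ for large $N$, whereas $N\rho_{sc}(I)\le C\theta^{3/2}$. So the upper bound fails as $\theta\to0$. For edge intervals of length $o(N^{-2/3})$ we prove only \eqref{eq:main}, and we do not claim the lower bound stated in \cite{Osm} for them.

All three theorems come from one estimate.

\begin{theorem}[Joint tails]\label{thm4}
Fix $k\in\mathbb N$ and $C_0>0$. Let $S\subset[N]^2$ have $k$ elements and let $1\le x\le C_0\log N$. Let $\mc A$ be the sure event, or $\{\lambda_l+\lambda_{l'}\le2E\}$ or $\{\lambda_l+\lambda_{l'}<2E\}$ with $|l-l'|\le1$ and $E\in\mathbb R$. Then, uniformly in these choices,
\[
\P\bigl(\mc A,\ N|u_i(j)|^2>x\text{ for all }(i,j)\in S\bigr)=\bigl(\P(\mc A)+O(N^{-1/2000})\bigr)q(x)^k.
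\]
\end{theorem}

\subsection{Proof Outline}
Let $J$ be a set of $m\approx N^{1/10}$ coordinates containing those of interest, and replace the rows and columns in $J$ by Gaussian ones. Only $mN$ entries change, so two matching moments suffice for the Lindeberg method: the error is about $mN\cdot N^{-3/2}$. The new matrix is invariant under rotations of the coordinates in $J$. Hence $\bu_i|_J$ is uniform on a sphere, and only the radius is unknown. If $J$ is chosen at random, Hoeffding's inequality shows that the squared radius is close to $m/N$ for the original matrix, and the same comparison carries this over to the new one. This is Section \ref{sec:rows}.

The comparison needs smooth observables (Section \ref{sec:prelim}), relative errors (Section \ref{sec:matching}) and control of eigenvalue clusters (Section \ref{sec:divisible}). For all results except Theorem \ref{thm1} ii), the only input from random matrix theory is the local semicircle law with rigidity. That part also involves the mean number of eigenvalues in $I$, which Appendix \ref{app:dos} takes from known results. It also covers bulk intervals far shorter than the smoothing scale of the comparison. These need a separate argument, given in Appendix \ref{app:short} and used nowhere else.

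Several ingredients are borrowed. The smooth observables are variants of those of Knowles--Yin \cite{KY}, Landon--Lopatto--Marcinek \cite{LLM} and Benigni--Lopatto \cite{BL22}. Keeping the small probability inside the Lindeberg error is an idea of Erd\H{o}s--Xu \cite{EX}, and combining it with inclusion-exclusion is the plan of \cite{Osm}. Sampling a few rows before applying a central limit theorem recalls Tao--Vu \cite{TV}, and Gaussian rows are used for eigenvalue statistics by Himwich \cite{Him}. The estimate on the radius is a weak form of eigenstate thermalisation; see \cite{CEH} for sharp results. The decoupling in Appendix \ref{app:short} follows G\"otze \cite{Got} and Berkowitz \cite{Ber}.

\section{Preliminaries}\label{sec:prelim}
Throughout, $N$ is large, $\delta:=10^{-3}$ and $M:=\lceil N^\epsilon\rceil$. We write $X\preceq Y$ if $|X|\le M^CY$, where $C$ may depend on fixed parameters but not on $\epsilon$. We choose $\epsilon>0$ last, so that $M^C$ is below any prescribed positive power of $N$. A quantity is \emph{negligible} if it is $O(N^{-D})$ for every $D$. An event is \emph{overwhelming} if its complement has negligible probability.

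Let $\gamma_i$ be the $(i-\frac12)/N$-quantile of the semicircle law, and set
\[
d_i:=N^{-2/3}\min(i,N+1-i)^{-1/3},\qquad\eta_i:=N^{-\delta}d_i.
\]
A spectrum is \emph{rigid} if $|\lambda_l-\gamma_l|\le Md_l$ for all $l$. A matrix is \emph{regular} if, in addition, all its unit eigenvectors satisfy $N\|\bu\|_\infty^2\le M$.

\begin{lemma}\label{lem:regular}
With overwhelming probability a Wigner matrix is regular, and it stays regular when one entry (with its mirror image) is replaced by any value of modulus at most $MN^{-1/2}$.
\end{lemma}
\begin{proof}
Let $G(z)=(W-z)^{-1}$. By the local law and rigidity \cite{EYY}, in the form of \cite[Section 2]{BK}, the following holds with overwhelming probability: $|\lambda_l-\gamma_l|\le N^{\epsilon/2}d_l$ for all $l$, and $\max_{a,b}|G_{ab}(z)|\le2$ whenever $|\operatorname{Re}z|\le5$ and $\operatorname{Im}z=N^{-1+\epsilon/2}$. We may also assume $\max|W_{ab}|\le MN^{-1/2}$. The resolvent identity gives $\max|G_{ab}|\le3$ after the replacement. Taking $\operatorname{Re}z$ to be an eigenvalue, we get $|u(a)|^2\le\operatorname{Im}z\operatorname{Im}G_{aa}\le M/N$. The eigenvalues are therefore $2M/N$-Lipschitz in the entry, and they move by at most $4M^2N^{-3/2}\le d_l$.
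\end{proof}

We have $\gamma_{l+1}-\gamma_l\asymp d_l\geq1/N$ and $d_l/d_i\le(1+|l-i|)^{1/3}$. So a rigid spectrum satisfies
\begin{align}
|\lambda_l-E|\geq c|l-i|^{2/3}d_i+c|l-i|/N\qquad\text{if }|E-\gamma_i|\le3Md_i\text{ and }|l-i|\geq M^4.\label{eq:far}
\end{align}
Below, $\partial^p$ denotes any derivative of order $p\le5$ in the real and imaginary parts of a single entry.

\begin{lemma}\label{lem:deriv}
Fix $f\in C_c^\infty(\mathbb R)$. If $H$ is regular, $|E-\gamma_i|\le3Md_i$ and $\eta_i\le\eta\le d_i$, then
\[
N\,\partial^pf\bigl((H-E)/\eta\bigr)_{ab}\preceq N^{p\delta}.
\]
\end{lemma}
\begin{proof}
Let $F=f((\cdot-E)/\eta)$, and call a point \emph{near} if it is within $C\eta$ of $E$, where $\operatorname{supp}f\subset[-C/2,C/2]$. If $x_0$ is not near, the divided difference $F[x_0,\dots,x_p]$ equals that of $F/(\cdot-x_0)$ at the other points. Remove all such points and bound what remains by a derivative. This gives
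\[
|F[x_0,\dots,x_p]|\le C'\eta\prod_s(\eta+|x_s-E|)^{-1},
\]
and the left side vanishes if no point is near. The $p$-th derivative of $F(H)$ in a direction $V$ is
\[
p!\sum_{l_0,\dots,l_p}F[\lambda_{l_0},\dots,\lambda_{l_p}]\,\bu_{l_0}\bu_{l_0}^*V\bu_{l_1}\bu_{l_1}^*\cdots V\bu_{l_p}\bu_{l_p}^*.
\]
For a single-entry direction, each matrix product has entries $O((M/N)^{p+1})$. By \eqref{eq:far}, the number of near eigenvalues is $\preceq1$ and $\sum_l(\eta+|\lambda_l-E|)^{-1}\preceq N^{1+\delta}$. The claim follows, for mixed derivatives by polarisation.
\end{proof}

Fix a smooth nondecreasing $\chi$ with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1,\infty)$. Fix a smooth $f$ with $\mathbf 1_{[-1,1]}\le f\le\mathbf 1_{[-2,2]}$. With $E_\pm=\gamma_i\pm2Md_i$, define
\[
\hat\lambda_i:=E_-+\int_{E_-}^{E_+}\chi\Bigl(i-\tr\chi\Bigl(\frac{E-H}{\eta_i}\Bigr)\Bigr)\mathrm dE,\qquad P_i:=f\Bigl(\frac{H-\hat\lambda_i}{\eta_i}\Bigr).
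\]
The integrand is $1$ for $E\le\lambda_i$ and $0$ for $E\geq\lambda_i+\eta_i$. So for a rigid spectrum,
\begin{align}
0\le\hat\lambda_i-\lambda_i\le\eta_i,\qquad P_i=\bu_i\bu_i^*+\sum_{l\neq i:\,|\lambda_l-\lambda_i|\le3\eta_i}c_{il}\bu_l\bu_l^*,\quad0\le c_{il}\le1.\label{eq:P}
\end{align}
The first derivative of the trace in the integrand is $\eta_i^{-1}$ times a combination of two entries of $\chi'((E-H)/\eta_i)$. Lemma \ref{lem:deriv} bounds its $p$-th derivative by $M^CN^{p\delta}$, and hence $\partial^p\hat\lambda_i/\eta_i\preceq N^{(p+1)\delta}$. By the chain rule, the functions $F=\hat\lambda_i/\eta_i$ and $F=N(P_i)_{ab}$ satisfy
\begin{align}
\partial^pF\preceq N^{2p\delta}\qquad(1\le p\le5)\label{eq:tame}
\end{align}
at regular matrices. Since $N(P_i)_{ab}\preceq1$, weighted averages of products of boundedly many of the $N(P_i)_{ab}$ also satisfy \eqref{eq:tame}. Examples are $\tr P_i$ and $N(P_{i_1}\cdots P_{i_r})_{jj}$.

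\section{Moment Matching}\label{sec:matching}
Call two Wigner matrices \emph{close} if
\[
\sum_{a\le b}\ \sum_{r+s\le4}\bigl|\E W_{ab}^r\overline{W_{ab}}^{\,s}-\E(W'_{ab})^r\overline{W'_{ab}}^{\,s}\bigr|=O(N^{-1/3}).
\]
Call a smooth $[0,1]$-valued function $\phi$ of a matrix \emph{admissible} if $|\partial^p\phi|\le N^{p/100}$ for $1\le p\le5$ at every regular matrix. Any product of boundedly many factors $\chi(sF+y)$, with $F$ real and satisfying \eqref{eq:tame}, $|s|\le N^{4\delta}$ and $y\in\mathbb R$, is admissible.

\begin{lemma}\label{lem:compare}
For every $D$ there is an $L$ such that, for close $W,W'$ and admissible $\phi$,
\[
\E\phi(W)^L=\bigl(1+O(N^{-1/5})\bigr)\E\phi(W')^L+O(N^{-D}).
\]
\end{lemma}
\begin{proof}
Exchange the entries one at a time. This gives Wigner matrices $W^\gamma$, and we put $\mu=\max_\gamma\E\phi(W^\gamma)^L$. At step $\gamma$, let $H(w)$ be the matrix with the value $w$ in the position being exchanged. The event that $H(w)$ is regular for all $|w|\le MN^{-1/2}$ is overwhelming, and it is independent of the two exchanged entries. These lie in the same disc with overwhelming probability. On the disc, $\phi(H(w))$ varies by at most $N^{-1/3}$. So for $1\le p\le5$ and $L$ large,
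\[
|\partial^p\phi^L(H(w))|\le CN^{1/20}\bigl(\phi(W^\gamma)+N^{-1/3}\bigr)^{L-5}\le CN^{1/10}\phi(W^\gamma)^L+N^{-D-3}.
\]
For the last inequality, distinguish whether or not $\phi(W^\gamma)\geq N^{-1/100}$.

Expand $\phi^L(H(w))$ to fourth order at $w=0$ and sum over the steps. The exceptional events contribute negligibly, so for every $\gamma$
\[
|\E\phi(W^\gamma)^L-\E\phi(W')^L|\le C\bigl(N^{-1/3}+N^2M^5N^{-5/2}\bigr)N^{1/10}\mu+O(N^{-D}).
\]
The coefficient of $\mu$ is $O(N^{-1/5})$. Choosing $\gamma$ to be the maximiser gives $\mu\le2\E\phi(W')^L+O(N^{-D})$, and the lemma follows.
\end{proof}

In particular, if an admissible $\phi$ satisfies $\mathbf 1_\Omega\le\phi\le\mathbf 1_{\Omega'}$ on regular matrices, then for every $D$
\begin{align}
\P(W\in\Omega)\le2\P(W'\in\Omega')+O(N^{-D}).\label{eq:transfer}
\end{align}

\section{Gaussian-Divisible Matrices}\label{sec:divisible}
We need Gaussian-divisible matrices only for an eigenvalue estimate. Repulsion and overcrowding bounds for subexponential entries were proved in \cite{BL22}. The following version is obtained by pulling a block of eigenvalues apart.

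\begin{lemma}\label{lem:repulsion}
Fix $k\geq0$. Let $W$ be a Wigner matrix, $l,l'\in[i,i+k+1]$, $E\in\mathbb R$ and $r,r'\geq N^{-\delta}$. Then
\[
\P\bigl(\lambda_{i+k}-\lambda_i\le rd_i,\ |\lambda_l+\lambda_{l'}-2E|\le r'd_i\bigr)\preceq r^kr'.
\]
In particular, $\P(\lambda_{i+k}-\lambda_i\le rd_i)\preceq r^k$.
\end{lemma}
\begin{proof}
The second claim follows from the first by rigidity, with $l=l'=i$, $E=\gamma_i$ and $r'=2M$.

Let $t=N^{-1/3}$ and let $Y$ be an independent GOE/GUE matrix. Put $X_{ab}=(1-t)^{-1}\xi_{ab}W_{ab}$, where the $\xi_{ab}=\xi_{ba}$ are independent Bernoulli variables of mean $(1-t)^3$. Off the diagonal, $X+\sqrt tY$ matches three moments of $W$ exactly and the fourth up to $O(tN^{-2})$. On the diagonal the mismatch is $O(t/N)$. So the two matrices are close. Apply \eqref{eq:transfer} with cutoffs in $(\hat\lambda_{i+k}-\hat\lambda_i)/(rd_i)$ and $(\hat\lambda_l+\hat\lambda_{l'}-2E)/(r'd_i)$. By \eqref{eq:P} this changes $r$ and $r'$ only by constant factors, so it suffices to treat $X+\sqrt tY$.

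Its ordered eigenvalues have density
\[
\varrho(\lambda)\propto\prod_{g<h}(\lambda_h-\lambda_g)^\beta\,e^{-\beta N|\lambda|^2/4t}\,\mc I(\lambda),\qquad\mc I(\lambda)=\E\,e^{\beta N\tr(2XO\Lambda O^*-X^2)/4t},
\]
where $\Lambda=\operatorname{diag}(\lambda)$ and $O$ is Haar distributed. The function $\mc I$ is convex and symmetric. Therefore $(\partial_h-\partial_g)\mc I\geq0$ when $\lambda_h\geq\lambda_g$.

By \eqref{eq:far}, any $M^4$ consecutive gaps with labels $i+O(M^4)$ include one of size at least $M^{-3}d_i$. So every rigid spectrum has a block of labels $[a,b]$ containing $i,\dots,i+k,l,l'$ such that $b-a\le CM^4$, $|a+b-2i|\geq M^4$, and the block is at distance at least $M^{-3}d_i$ from the other eigenvalues. There are $\preceq1$ possible blocks. Fix one, and let $\Omega$ be the set of rigid spectra that have this block and satisfy the two inequalities in the lemma. Put
\[
\mathbf v=\sum_{a\le g<h\le b}(\mathbf e_h-\mathbf e_g),\qquad\text{so that }v_g=2g-a-b\text{ on the block}.
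\]
Let $\varrho_0$ be $\varrho$ without the Vandermonde factors internal to the block. For $a\le g<h\le b$,
\[
(\partial_h-\partial_g)\log\varrho_0\geq-\beta(\lambda_h-\lambda_g)\Bigl(\frac N{2t}+\sum_{n\notin[a,b]}\frac1{(\lambda_h-\lambda_n)(\lambda_g-\lambda_n)}\Bigr)\geq-\frac{M^C}{d_i},
\]
by \eqref{eq:far} and $N/t\le d_i^{-2}$. This holds at all points $\lambda+s\mathbf v$ with $\lambda\in\Omega$ and $0\le s\le s_0:=M^{-C'}d_i$, where $C'$ is large. Along such a segment $\varrho_0$ decreases by at most a factor $2$, while every gap inside the block grows by $2s$. Hence
\[
\varrho(\lambda)\le2(rd_i/s_0)^k\varrho(\lambda+s\mathbf v)\qquad(\lambda\in\Omega,\ s_0/2\le s\le s_0).
\]
Integrate over $\Omega$ and average over $s$. Since $|v_l+v_{l'}|\geq1$, a given point lies in $\Omega+s\mathbf v$ for a set of $s$ of length at most $2r'd_i$. We obtain $\P(\Omega)\le8(rd_i/s_0)^k(r'd_i/s_0)\preceq r^kr'$.
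\end{proof}

\section{Gaussian Rows}\label{sec:rows}
\begin{proposition}\label{prop:rows}
Fix $D>0$, and let $B,J_0\subset[N]$ have bounded size. There are a Wigner matrix $W'$ close to $W$, an orthonormal eigenbasis $(\bu_l')$ of $W'$, and independent standard Gaussians $Z_{jl}$, independent of the eigenvalues of $W'$, such that with probability $1-O(N^{-D})$
\[
\bigl|N|u_l'(j)|^2-|Z_{jl}|^2\bigr|\le N^{-\delta}\qquad(l\in B,\ j\in J_0).
\]
\end{proposition}
\begin{proof}
Let $m=\lceil N^{1/10}\rceil$. For a set $J\supset J_0$ of $m$ coordinates, with coordinate projection $\Pi_J$, put
\[
A=\frac Nm\Pi_J-1,\qquad Q_{ll'}=\tr(P_lAP_{l'}A)=\sum_{a,b}A_{aa}A_{bb}(P_{l'})_{ab}(P_l)_{ba}.
\]
Since $\sum_a|A_{aa}|\le2N$, the function $Q_{ll'}$ satisfies \eqref{eq:tame}. By \eqref{eq:P}, it is a sum of $\preceq1$ terms $|\bu_g^*A\bu_h|^2$ with coefficients in $[0,1]$, and $Q_{ll'}\geq|\bu_l^*A\bu_{l'}|^2$.

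Choose $J\supset J_0$ uniformly at random, independently of $W$. For regular $W$, the number $\bu_g^*A\bu_h$ is the difference between the averages of $N\overline{u_g(a)}u_h(a)$ over $a\in J$ and over $a\in[N]$. These terms are bounded by $M$. Hoeffding's inequality for sampling without replacement gives $Q_{ll'}(W)\preceq1/m$ with overwhelming probability. We can therefore fix a deterministic $J$ for which $Q_{ll'}(W)\le N^{-4\delta}$ for all $l,l'\in B$, with probability at least $1-N^{-D}$.

Let $W^J$ be $W$ with the rows and columns in $J$ taken from an independent GOE/GUE matrix. The total moment mismatch is $O(mN\cdot N^{-3/2}+m/N)$, so $W^J$ is close to $W$. Apply \eqref{eq:transfer} to $\chi(N^{4\delta}Q_{ll'}-1)$, with $W^J$ on the left. It gives $Q_{ll'}(W^J)\le2N^{-4\delta}$ with probability $1-O(N^{-D})$. On this event, the $m\times|B|$ matrix $V=\sqrt{N/m}\,(u_l(a))_{a\in J,l\in B}$ formed from the eigenvectors of $W^J$ satisfies
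\[
V^*V=1+O(N^{-2\delta}).
\]

Let $O$ be an independent Haar orthogonal or unitary matrix acting on the coordinates in $J$. Then $W':=OW^JO^*$ has the same law and the same eigenvalues as $W^J$, and it has eigenvectors $\bu_l'=O\bu_l$. By polar decomposition $OV=U(V^*V)^{1/2}$, where $U$ is a uniformly distributed isometry independent of $W^J$. We may write $U=Z(Z^*Z)^{-1/2}$ with a standard Gaussian $m\times|B|$ matrix $Z$ independent of $W^J$. With overwhelming probability, $Z_{jl}\preceq1$ and $\|Z^*Z/m-1\|\preceq m^{-1/2}$. Hence
\[
\sqrt Nu_l'(j)=\bigl(Z(Z^*Z/m)^{-1/2}(V^*V)^{1/2}\bigr)_{jl}=Z_{jl}+O(M^CN^{-2\delta}).\qedhere
\]
\end{proof}

\section{Proofs of the main results}
We use two elementary Gaussian estimates. For $1\le x\le C_0\log N$, $|s|\le1/2$ and fixed $n,k$,
\begin{align}
q(x+s)=(1+O(|s|))q(x),\qquad\P\bigl(|Z_1|^2+\dots+|Z_n|^2>kx-2\bigr)\preceq q(x)^k.\label{eq:gauss}
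\end{align}

\begin{proof}[Proof of Theorem \ref{thm4}]
Fix $D$ with $q(x)^k\geq N^{1-D}$, and let $L$ be given by Lemma \ref{lem:compare}. If $\mc A$ is the sure event, put $h^\pm=1$. Otherwise put $F=(2E-\hat\lambda_l-\hat\lambda_{l'})/\eta_l$, $h^-=\chi(F)$ and $h^+=\chi(F+4)$. On rigid spectra $h^-\le\mathbf 1_{\mc A}\le h^+$, with equality unless $|\lambda_l+\lambda_{l'}-2E|\le4\eta_l$. Lemmas \ref{lem:compare} and \ref{lem:repulsion} give, for any close $W$ and $W'$,
\begin{align}
\P(W\in\mc A)=\P(W'\in\mc A)+O(N^{-\delta/2}).\label{eq:A}
\end{align}

Let $S_j=\{i:(i,j)\in S\}$, $J_0=\{j:S_j\neq\emptyset\}$ and $P^j=1-\prod_{i\in S_j}(1-P_i)$. Define the admissible functions
\begin{align*}
\phi^-&=h^-\prod_{(i,j)\in S}\chi\Bigl(N^\delta\bigl[N(P_i)_{jj}-M(\tr P_i-1)-x\bigr]\Bigr),\\
\phi^+&=h^+\prod_{(i,j)\in S}\chi\Bigl(N^\delta\bigl[N(P_i)_{jj}-x\bigr]+1\Bigr)\prod_{j\in J_0}\chi\Bigl(NP^j_{jj}-|S_j|x+1\Bigr).
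\end{align*}
For a regular matrix, \eqref{eq:P} gives
\[
N(P_i)_{jj}-M(\tr P_i-1)\le N|u_i(j)|^2\le N(P_i)_{jj},\qquad P^j\geq\sum_{i\in S_j}\bu_i\bu_i^*.
\]
So the indicator of the event in the theorem lies between $(\phi^-)^L$ and $(\phi^+)^L$. Let $B$ be the set of labels within a large constant $K$ of $\bigcup_jS_j$, and take $W'$ from Proposition \ref{prop:rows}. By Lemma \ref{lem:compare} and \eqref{eq:A}, it remains to show that
\begin{align}
\E\phi^\pm(W')^L=\bigl(\P(W'\in\mc A)+O(N^{-\delta/2})\bigr)q(x)^k.\label{eq:goal}
\end{align}

All spectral quantities now refer to $W'$. We discard an event of probability $O(N^{-D})$, so that $W'$ is regular, the approximation in Proposition \ref{prop:rows} holds, and every eigenvalue within $3\eta_i$ of some $\lambda_i$, $i\in\bigcup_jS_j$, has its label in $B$. The last property follows from Lemma \ref{lem:repulsion} when $K$ is large.

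Let $\mc G$ be the event that $h^-=h^+$ and that no such $\lambda_i$ has another eigenvalue within $3\eta_i$. It depends only on the spectrum, and $\P(\mc G^c)\preceq N^{-\delta}$ by Lemma \ref{lem:repulsion}. On $\mc G$ we have $P_i=\bu_i'\bu_i'^*$. So both $(\phi^\pm)^L$ lie between the indicators of the two events
\[
\mc A\cap\bigl\{|Z_{ji}|^2>x\pm2N^{-\delta}\text{ for all }(i,j)\in S\bigr\}.
\]
By independence and \eqref{eq:gauss}, $\mc G$ contributes the right side of \eqref{eq:goal}. On $\mc G^c$ we use $\phi^-\le\phi^+$. The last product in $\phi^+$ vanishes unless $\sum_{g\in B}|Z_{jg}|^2>|S_j|x-2$ for every $j\in J_0$. These events are independent of each other and of the spectrum. By \eqref{eq:gauss}, the contribution of $\mc G^c$ is $\preceq N^{-\delta}q(x)^k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $x=\ell(D)+O(1)$, so that $p:=Nq(x)\asymp N^{-D}$. The first two Bonferroni inequalities and Theorem \ref{thm4} give $\P(N\|\bu_i\|_\infty^2>x)=(1+o(1))p+O(p^2)$. With \eqref{eq:q}, this proves i).

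Now let $D>1$ and let $I$ be any interval. By rigidity we need only consider the labels with $\dist(\gamma_i,I)\le Md_i$, and their number is $n\le\E\mc N(I)+M^C$. The event $\{\lambda_i\in I\}$ is the difference of two nested events allowed in Theorem \ref{thm4}. So the first Bonferroni sum for $\mc P(I,x)$ is $p\,(\E\mc N(I)+O(nN^{-\delta/2}))$ up to a negligible error, and the second is $O(n^2p^2)$. Since $Np\to0$,
\begin{align}
\mc P(I,x)=Nq(x)\Bigl[(1+o(1))\E\mc N(I)+O(N^{-\delta/3})\Bigr].\label{eq:main}
\end{align}
Proposition \ref{prop:dos} now gives ii) at the edge, and in the bulk for $|I|\geq N^{-1-\delta/4}$. Shorter bulk intervals are reduced to this case in Appendix \ref{app:short}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $x=\ell(0)+y$ and let $X$ be the number of $j$ with $N|u_n(j)|^2>x$. For deterministic $n$, Theorem \ref{thm4} and \eqref{eq:q} give
\[
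\E\binom Xk=(1+o(1))\binom Nkq(x)^k\to\frac{e^{-k\beta y/2}}{k!}.
\]
So $X$ is asymptotically Poisson, and $\P(X=0)\to\exp(-e^{-\beta y/2})$.

For the eigenvalue closest to $E$, ties have probability $o(1)$ by Lemma \ref{lem:repulsion}. We may therefore define $n$ by $\lambda_{n-1}+\lambda_n<2E\le\lambda_n+\lambda_{n+1}$, with $\lambda_0=-\infty$ and $\lambda_{N+1}=\infty$. On rigid spectra $n$ takes $\preceq1$ values, by \eqref{eq:far}. Each event $\{n=i\}$ is a difference of nested events allowed in Theorem \ref{thm4}. Summing over $i$ gives the same limit for $\E\binom Xk$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Let $x=\ell(1)+y$ and let $X$ count all pairs $(i,j)$ with $N|u_i(j)|^2>x$. Theorem \ref{thm4} gives $\E\binom Xk=(1+o(1))\binom{N^2}kq(x)^k\to e^{-k\beta y/2}/k!$, and we conclude as before.
\end{proof}

\appendix
\section{The mean number of eigenvalues}\label{app:dos}
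\begin{proposition}\label{prop:dos}
Let $I$ be centred at a fixed $E\in[-2,2]$, with $|I|\geq N^{-1-\delta/4}$ if $|E|<2$ and $|I|\geq\theta N^{-2/3}$ if $|E|=2$. Then $\E\mc N(I)\asymp N\rho_{sc}(I)$.
\end{proposition}
\begin{proof}
By rigidity we may assume $N\rho_{sc}(I)\le N^\xi$ for a small fixed $\xi>0$.

\emph{Bulk.} Replace the diagonal entries by centred Gaussians with the same variances. The new matrix $W'$ is close to $W$, so by \eqref{eq:A} and rigidity $\E\mc N(I)$ changes by $o(N^{-\delta/4})$. We can write $W'=W''+g/N$, where $g$ is a standard Gaussian independent of $W''$. The intensity of the points $N\lambda_i(W')$ is thus $\nu*\varphi$, where $\nu$ is a positive measure of mass $N$ and $\varphi$ is the Gaussian density.

Fixed energy universality for the one-point function states that $(\nu*\varphi)(NE'+\cdot)$ converges vaguely to the constant $\rho_{sc}(E')$, uniformly for $E'$ in compact subsets of $(-2,2)$. See \cite[Theorem 2.2]{BEYY}, and \cite[Section 2]{EKS} for general complex entries and diagonal variances. It follows that $\nu$ gives bounded mass to unit intervals in the bulk. So $\nu*\varphi$ has a bounded derivative there, and the convergence is uniform. Hence $\E\mc N(I)=(1+o(1))N\rho_{sc}(I)$.

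\emph{Edge.} By symmetry take $E=2$. By \cite[Theorem 1.4]{SX}, the quantity $\frac1\pi\E\int_I\operatorname{Im}\tr(W-y-iN^{-5/6})^{-1}\mathrm dy$ is the same, up to $o(1)$, for all Wigner matrices of a given symmetry class. It equals $\E\mc N(I)+o(1)$, by rigidity and Lemma \ref{lem:repulsion} with $k=0$ at the endpoints of $I$. The bound $\sup_I|\E\mc N(I)-N\rho_{sc}(I)|\le C$ is known for symmetric sign matrices \cite{GT16} and for the GUE \cite{GT05}. So $\E\mc N(I)=N\rho_{sc}(I)+O(1)$ for $W$. Finally, $N^{2/3}(\lambda_N-2)$ converges to the Tracy--Widom law \cite[Theorem 1.3]{SX}, which gives $\E\mc N(I)\geq\P(\lambda_N\in I)\geq c(\theta)$.
\end{proof}

\section{Very short intervals in the bulk}\label{app:short}
Fix $|E|<2$ and $D>1$. Put $\tau=N^{-\delta/12}$, $\sigma=\tau/N$ and $r_0=\tau^3/N=N^{-1-\delta/4}$. We show that any two intervals $I,I'$ centred at $E$, with lengths in $[N^{-D},r_0]$, satisfy
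\begin{align}
\frac{\mc P(I,x)}{|I|}\le C\frac{\mc P(I',x-2)}{|I'|}+o(N^{1-D})\qquad\text{for }x=\ell(D)+O(1).\label{eq:scale}
\end{align}
At length $r_0$ both ratios are $\asymp N^{1-D}$, by \eqref{eq:main} and Proposition \ref{prop:dos}. Taking first $|I'|=r_0$ and then $|I|=r_0$ therefore completes Theorem \ref{thm1}. The idea is that resampling a sparse set of entries smooths the eigenvalues on every polynomial scale.

\subsection{Resampling}
Let $n_0=\lceil12(D+3)/\delta\rceil$, and choose $\omega>0$ so small that $\kappa:=N^{2\omega}$ satisfies $\kappa^{n_0}\le\tau^{-1/4}$. Put
\[
\eta=N^{-1-\omega},\qquad\mc C=\{l:|\lambda_l-E|\le\eta\},\qquad k=|\mc C|,\qquad\Upsilon=N\max_j\sum_{l\in\mc C}|u_l(j)|^2.
\]
By Lemma \ref{lem:repulsion} there is a constant $K$ with $\P(k>K)\le N^{-3D}$.

Replace each upper-triangular entry of $W$ by a fresh copy, independently with probability $\tau^2/N$. The result $W+\Delta$ has the law of $W$. Until Section \ref{app:end} we condition on a regular $W$ with $k\le K$ and $\max|W_{ab}|\le MN^{-1/2}$. Define
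\[
\|V\|_*=N\max_{g,h}|\bu_g^*V\bu_h|,\qquad U=(\bu_l)_{l\in\mc C},\qquad R(z)=\sum_{l\notin\mc C}\frac{\bu_l\bu_l^*}{\lambda_l-z}.
\]
The number $\bu_g^*\Delta\bu_h$ has mean $O(\tau^2/N)$. It is a sum of independent terms, each of size $\preceq N^{-3/2}$ when present. Rosenthal's inequality gives $\|\Delta\|_*\preceq\tau$ with overwhelming probability. For real $z$ with $|z-E|\le\eta/2$, \eqref{eq:far} gives $\sum_{l\notin\mc C}|\lambda_l-z|^{-1}\le\kappa N$, and so
\begin{align}
\|V_1R(z)V_2\|_*\le\kappa\|V_1\|_*\|V_2\|_*.\label{eq:star}
\end{align}
Project the eigenvalue equation onto the range of $U$ and its complement. It shows that $W+\Delta$ has the eigenpair $(z,\bu)$ exactly when
\[
\bu=\sum_{n\geq0}(-R(z)\Delta)^nU\mathbf v,\qquad H(z)\mathbf v=z\mathbf v,\qquad H(z):=U^*WU+\sum_{n\geq1}U^*\Delta(-R(z)\Delta)^{n-1}U.
\]
The series converge by \eqref{eq:star}. The same estimates give $\|H(z)-U^*WU\|\preceq\sigma$ and $\|H'(z)\|=o(1)$. For unit $\bu$ they also give $\sqrt N\|\bu-U\mathbf v\|_\infty\preceq\kappa\tau$.

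Let $H$ be $H(E)$ truncated at a fixed degree, at least $n_0$ and so large that the error is at most $N^{-D-1}$. It is a polynomial in $\Delta$. Write $sI$ for the dilation of $I$ about $E$. With overwhelming probability:
\begin{enumerate}[a)]
\item If $H$ has an eigenvalue in $\frac12I$, then $W+\Delta$ has one in $I$. If $W+\Delta$ has one in $I$, then $H$ has one in $2I$, and $\dist(E,\spec W)\preceq\sigma$.
\item A unit eigenvector of $W+\Delta$ with eigenvalue in $I$ satisfies $N\|\bu\|_\infty^2\le\Upsilon+1$. If $k=1$, it also satisfies $N\|\bu\|_\infty^2\geq\Upsilon-1$.
\end{enumerate}

\subsection{Fourier decay}
\begin{lemma}\label{lem:fourier}
There is a fixed power $\Gamma$ of $M$ such that $\E e^{i\tr\Xi H}$ is negligible, uniformly over Hermitian $k\times k$ matrices $\Xi$ (real if $\beta=1$) with $\Gamma/\sigma\le\|\Xi\|\le N^{D+4}$.
\end{lemma}
\begin{proof}
Let $\xi=\|\Xi\|/N$ and let $n$ be the largest integer with $\xi\tau^n\geq\Gamma$. Define $\tau_1$ by $\xi\tau_1^n=\Gamma$. Then $1\le n\le n_0$ and $\tau^2\le\tau_1\le\tau$.

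\emph{Decoupling.} Colour the resampled off-diagonal positions independently, using each colour $s\in[n]$ with probability $\tau_1^2/(n\tau^2)$. Give colour $0$ to the other resampled positions. This splits $\Delta$ as $\Delta_0+\dots+\Delta_n$, and the parts are independent given the colours. For $s\geq1$, let $\Delta_s'$ be a conditionally independent copy of $\Delta_s$, and put $X_s=\Delta_s-\Delta_s'$. As above, $\|\Delta_s\|_*+\|\Delta_s'\|_*\preceq\tau_1$ with overwhelming probability.

Apply Cauchy--Schwarz once for each colour $s\geq1$. This bounds $|\E e^{i\tr\Xi H}|^{2^n}$ by $\E e^{i\Psi}$, where $\Psi$ is the alternating sum of $\tr\Xi H$ over the $2^n$ choices between $\Delta_s$ and $\Delta_s'$. Only terms containing all the colours $1,\dots,n$ survive. Thus $\Psi=T(X_1,\dots,X_n)+Q$, where, with $R=R(E)$,
\[
T(X_1,\dots,X_n)=(-1)^{n-1}\sum_{\pi\in S_n}\tr\bigl(\Xi U^*X_{\pi(1)}RX_{\pi(2)}\cdots RX_{\pi(n)}U\bigr)
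\]
and $Q$ collects the terms of higher degree. By \eqref{eq:star}, $Q\preceq\xi\kappa^n\tau_1^n\tau$, so $|Q|\le\tau^{1/2}$ with overwhelming probability. The moments of $Q$ are polynomially bounded. Expanding $e^{iQ}$ to high order, we see that it suffices to prove that $\E Q^re^{iT}$ is negligible for each fixed $r$.

\emph{Gaussian directions.} Choose a unit eigenvector $\mathbf v$ of $\Xi$ with eigenvalue $\pm\|\Xi\|$. For $a\in[M]$ put $\mathbf f_0^a=\mathbf f_n^a=U\mathbf v$. For $1\le s<n$ and $a\in[M]$, choose distinct eigenvectors $\mathbf f_s^a$ of $W$ with labels outside $\mc C$ and eigenvalues $\mu_s^a$ within $M^3/N$ of $E$. With independent real standard Gaussians $z_s^a$ and a small constant $c_1$, let
\[
G_s=\frac{c_1\tau_1}N\sum_{a=1}^Mz_s^a\bigl(\mathbf f_{s-1}^a\mathbf f_s^{a*}+\mathbf f_s^a\mathbf f_{s-1}^{a*}\bigr).
\]
If $n=1$, keep only the term $a=1$. Then $\|G_s\|_*\preceq\tau_1$ with overwhelming probability. Define
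\[
e_s=\E\exp\bigl(iT(X_1,\dots,X_s,G_{s+1},\dots,G_n)\bigr).
\]
For $n\geq2$, only the identity and the order-reversing permutation contribute to $T(G_1,\dots,G_n)$. So $T(G_1,\dots,G_n)=\sum_a\theta_az_1^a\cdots z_n^a$, where
\[
|\theta_a|=2\|\Xi\|(c_1\tau_1/N)^n\prod_{s<n}|\mu_s^a-E|^{-1}\geq c\,\Gamma M^{-3n}.
\]
Take $\Gamma=M^{3n_0+1}$. Then $|\theta_a|\to\infty$, and hence $e_0\le2^{-M}$. For $n=1$ we have directly $e_0\le e^{-c\Gamma^2}$. In both cases $e_0$ is negligible.

\emph{Replacing one colour.} Write $T(X_1,\dots,X_{s-1},V,G_{s+1},\dots,G_n)=\tr\Theta V$, with $\Theta$ in the symmetry class of $W$. A single-entry direction has norm $\|\cdot\|_*\le2M$. So \eqref{eq:star} gives $\max|\Theta_{ab}|\le N^{1/10}$ with overwhelming probability. On that event, an entry of $X_s$ in a position $(a,b)$ of colour $s$ contributes a characteristic function in $[0,\exp(-c|\Theta_{ab}|^2/N)]$. Let $\Sigma_s$ be the sum of $|\Theta_{ab}|^2/N$ over these positions. Up to negligible errors,
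\[
|e_s|\le\E e^{-c\Sigma_s}\le2\E\exp\bigl(-c'\tau_1^2N^{-2}\tr\Theta^2\bigr)\le2e_{s-1}.
\]
For the second inequality, condition on the positions of colours $1,\dots,s-1$ and on $\Theta$. Every other off-diagonal position has colour $s$ independently, with probability at least $\tau_1^2/(nN)$. The excluded positions number $O(N)$ with overwhelming probability, so they change the exponent by $o(1)$. The third inequality holds because $\tr\Theta G_s$ is conditionally Gaussian with variance at most $4c_1^2\tau_1^2N^{-2}\tr\Theta^2$. By induction on $s$, the quantity $\E e^{-c\Sigma_n}$ is negligible.

Finally, $Q^r$ is a sum of polynomially many monomials in the fresh entries, with polynomially bounded coefficients. Each monomial involves boundedly many positions. Integrate over the other positions of colour $n$ and apply Cauchy--Schwarz. This gives $|\E Q^re^{iT}|\le N^{C_r}(\E e^{-c\Sigma_n})^{1/2}$ up to a negligible error.
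\end{proof}

Let $\nu$ be the expected eigenvalue counting measure of $H$. Its Fourier transform $\hat\nu(\zeta)=\E\tr e^{i\zeta H}$ is negligible for $K\Gamma/\sigma\le|\zeta|\le N^{D+2}$. To see this, write $\tr e^{i\zeta H}=e^{i\zeta\tr H/k}\tr e^{i\zeta H_0}$, where $H_0$ is the traceless part of $H$. Since $\|H_0\|\le1$ with overwhelming probability, we may multiply the last factor by a fixed smooth cutoff and expand it in a Fourier integral over traceless matrices $\Xi_0$. Its transform is bounded, and the region $\|\Xi_0\|>N^{D+3}$ contributes negligibly. On the rest, Lemma \ref{lem:fourier} applies to $\Xi=\zeta/k+\Xi_0$, because $\|\Xi\|\geq|\zeta|/k$.

Fourier inversion now gives, for fixed $g\in C_c^\infty(\mathbb R)$ and $N^{-D}\le r\le r_0$,
\begin{align}
\frac1r\int g\Bigl(\frac{y-E}r\Bigr)\nu(\mathrm dy)=p_W\int g+O(M^C\tau N),\qquad p_W:=\frac1{2\pi}\int_{|\zeta|\le K\Gamma/\sigma}e^{-i\zeta E}\hat\nu(\zeta)\,\mathrm d\zeta.\label{eq:flat}
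\end{align}
Here the error is $O(r\Gamma^2/\sigma^2)$, from replacing $\hat g(r\zeta)$ by $\hat g(0)$. Note that $p_W\preceq1/\sigma$.

\subsection{Proof of \eqref{eq:scale}}\label{app:end}
Let $\pi(I)$ be the conditional probability that $W+\Delta$ has an eigenvalue in $I$. By a) and \eqref{eq:flat}, $\pi(I)\preceq|I|/\sigma$, and $\pi(I)$ is negligible unless $\dist(E,\spec W)\le M^C\sigma$. If $k=1$, then $\nu(\frac12I)\le\pi(I)\le\nu(2I)$ up to negligible errors, and hence
\begin{align}
\pi(I)/|I|\le C\pi(I')/|I'|+M^C\tau N.\label{eq:pi}
\end{align}

We now average over $W$. For the case $k\geq2$ we claim that
\begin{align}
\P\bigl(k\geq2,\ \dist(E,\spec W)\le M^C\sigma,\ \Upsilon>x-1\bigr)\preceq\tau N^{-\omega-D}.\label{eq:cluster}
\end{align}
On this event there are a coordinate $j$, one of $\preceq1$ labels $i$, and $l\in\{i,i+1\}$ such that
\[
\lambda_{i+1}-\lambda_i\le2\eta,\qquad|\lambda_l-E|\le M^C\sigma,\qquad Nf\bigl((W-E)/\eta\bigr)_{jj}>x-1.
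\]
By \eqref{eq:P} and Lemma \ref{lem:deriv}, \eqref{eq:transfer} moves these three conditions to the matrix $W'$ of Proposition \ref{prop:rows}. In doing so, the first two bounds are doubled and $x-1$ becomes $x-2$. We take $J_0=\{j\}$, and $B$ the labels within a large constant of $i$. By Lemma \ref{lem:repulsion}, the first two conditions have probability $\preceq N^{-\omega}\tau$. The same lemma shows that, outside an event of probability $N^{-3D}$, they place all eigenvalues within $2\eta$ of $E$ in $B$. The third condition then forces $\sum_{g\in B}|Z_{jg}|^2>x-3$. This is independent of the spectrum and has probability $\preceq N^{-D-1}$. Summing over $j$, $i$ and $l$ proves \eqref{eq:cluster}.

Compute $\mc P$ using $W+\Delta$, which has the law of $W$. By b) and \eqref{eq:cluster}, the case $k\geq2$ contributes $\preceq|I|N^{1-D-\omega}$ to $\mc P(I,x)$. With $\mc B=\{k=1,\ \Upsilon>x-1\}$, property b) therefore gives
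\[
\mc P(I,x)\le\E[\mathbf 1_{\mc B}\pi(I)]+o(N^{1-D}|I|),\qquad\E[\mathbf 1_{\mc B}\pi(I')]\le\mc P(I',x-2)+O(N^{-3D}).
\]
Theorem \ref{thm4}, rigidity and a union bound give $\P(\mc B)\preceq N^{-D}$. Inserting \eqref{eq:pi} yields \eqref{eq:scale}.\qed

\end{document}
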